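\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\boldsymbol V}
\newcommand{\W}{\boldsymbol W}
\newcommand{\A}{\boldsymbol A}
\newcommand{\B}{\boldsymbol B}
\newcommand{\HH}{\boldsymbol H}
\newcommand{\Rm}{\mathsf R}
\newcommand{\bq}{\mathtt q}
\newcommand{\bt}{\mathtt t}
\newcommand{\uqsl}{U_q(\mathfrak{sl}_2)}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}

\begin{document}

\title[The LKB representations by restriction to hyperplanes]
{The Lawrence-Krammer-Bigelow Representations from $\uqsl$ by Restriction to Coordinate Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Jackson and Kerler on the braid group representations $\W_{n,l}$ on highest weight vectors in tensor powers of the generic Verma module of $\uqsl$. These modules are free over $\Z[q^{\pm1},s^{\pm1}]$, they are irreducible over $\Q(q,s)$, and $\W_{n,2}$ is the Lawrence-Krammer-Bigelow representation. Written as a polynomial, a highest weight vector is determined by its restriction to any coordinate hyperplane, and a braid generator acts on such restrictions by rescaling one variable. The three theorems are derived from this rule.
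\end{abstract}

\maketitle

\section{Introduction}

Linear representations of the braid group $B_n$ have two main sources. The homology of configuration spaces yields the family of Lawrence \cite{Law90}, whose second member was proved faithful by Bigelow and Krammer \cite{Big01,Kra02}. Quantum groups yield representations by $R$-matrices. Jackson and Kerler \cite{JK} connected the two over a ring of integral Laurent polynomials, and showed that the quantum representations involved are irreducible. The aim of this article is to prove their results by a shorter and elementary route.

Fix $n\geq2$ and put $\LL=\Z[q^{\pm1},s^{\pm1}]$. The generic Verma module $\V$ is the free $\LL$-module on $v_0,v_1,\dots$. The actions of the generator $E$ of $\uqsl$ and of the braid generators $\sigma_i$ on $\V^{\otimes n}$ are recalled in Section~\ref{sec-R}. Let $\V_{n,l}$ be the span of the vectors $v_\alpha=v_{\alpha_1}\otimes\dots\otimes v_{\alpha_n}$ with $\sum\alpha_k=l$. The \emph{highest weight space} is
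\[
\W_{n,l}=\V_{n,l}\cap\ker E .
\]
Write $\V_{n,l}=\A_{n,l}\oplus\B_{n,l}$, where $\A_{n,l}$ is spanned by those $v_\alpha$ for which the first nonzero entry of $\alpha$ is $1$ (if $l\geq2$), or for which $\alpha_n=0$ (if $l\leq1$), and $\B_{n,l}$ is spanned by the remaining $v_\alpha$. The basis $\mathcal W_{n,l}$ of \cite{JK} is the one in the following statement, which we prove in Section~\ref{sec-free}.

\begin{theorem}\label{thm-free}
For each $v_\alpha\in\A_{n,l}$ there is a unique $w_\alpha\in\W_{n,l}$ congruent to $v_\alpha$ modulo $\B_{n,l}$. These vectors form an $\LL$-basis $\mathcal W_{n,l}$ of $\W_{n,l}$, and the operators $\sigma_i$ define a representation
\[
\rho_{n,l}:B_n\longrightarrow \operatorname{Aut}_{\LL}(\W_{n,l})\cong
\mathrm{GL}\bigl(\tbinom{n+l-2}{l},\LL\bigr).
\]
\end{theorem}

For $l=2$ we write $w_{j,k}$ for the vector $w_\alpha$ with $\alpha_j=\alpha_k=1$ and $j<k$. Let $\HH_{n,2}$ be the \emph{Lawrence-Krammer-Bigelow (LKB) representation} over $\Z[\bq^{\pm1},\bt^{\pm1}]$, with its fork basis $\{F_{j,k}\}$; see \eqref{eq-LKB} below. Let $\HH_{n,2}^\dagger$ be its twist by the automorphism $\sigma_i\mapsto\sigma_i^{-1}$ of $B_n$. We regard $\bq$ and $\bt$ as elements of $\LL$ by means of the embedding
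\[
\theta:\quad \bq\mapsto s^2,\qquad \bt\mapsto -q^{-2}.
\]
The main theorem, proved in Section~\ref{sec-lkb}, matches the two bases with the same normalizing units as in Section~4 of \cite{JK}.

\begin{theorem}\label{thm-main}
For every $n\geq2$ the assignment $s^{j+k}w_{j,k}\mapsto F_{j,k}$ is an isomorphism of $B_n$-representations over $\LL$,
\[
\W_{n,2}\;\stackrel{\cong}{\longrightarrow}\;\HH_{n,2}^\dagger\otimes_\theta\LL .
\]
\end{theorem}

In Section~\ref{sec-irr} we prove the last of the three results.

\begin{theorem}\label{thm-irr}
For all $n\geq2$ and $l\geq0$, the representation $\W_{n,l}$ of $B_n$ is irreducible over $\Q(q,s)$.
\end{theorem}

Our starting point is to write elements of $\V^{\otimes n}$ as polynomials in $x_1,\dots,x_n$. An element of $\W_{n,l}$ is then determined by its restriction to any hyperplane $x_k=0$, and the braid action is completely described by
\begin{equation}\label{eq-intro}
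(\sigma_if)(\dots,0,\bq z,\dots)=f(\dots,z,0,\dots),
\end{equation}
with the displayed arguments in positions $i$ and $i+1$. This rule involves only the leading term of the $R$-matrix. It gives the braid relations, it reduces Theorem~\ref{thm-main} to one identity for binary quadratic forms, and at $q=1$ it becomes a linear change of variables, from which Theorem~\ref{thm-irr} follows. No result of \cite{JK} is assumed.

In \cite{JK}, Theorem~\ref{thm-main} is obtained by conjugating with an auxiliary automorphism of $\V_{n,2}$, evaluating the $R$-matrix in degrees up to two, and comparing the resulting matrices with those of $\HH_{n,2}$. Identifications for all $l$ were found later by Kohno \cite{Koh12}, using hypergeometric solutions of the KZ equation at generic complex parameters, and by Martel \cite{Mar22}, using an integral homological model of Verma modules. The original proof of Theorem~\ref{thm-irr} is an induction on $n$ which needs a branching rule and lowest-degree estimates for matrix coefficients of $\sigma_1$. Lacabanne, Tubbenhauer and Vaz \cite{LTV} gave a second proof through a Howe duality for Verma modules. Their result also covers colored representations and other fields and parameters, which we do not treat. The case $l=2$ also follows from the work of Zinno \cite{Zin01}.

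Several of our ingredients are known. The triangularity argument of Lemma~\ref{lm-chart} is adapted from Section~3 of \cite{JK}. The principle that an $R$-matrix is determined by its intertwining property and its leading term is standard; see Chapter~4 of \cite{Lus93}. The degeneration to symmetric powers of the Burau representation is due to Krammer \cite[Proposition~3.2]{Kra00} for $l=2$ and appears in \cite[Proposition~2.2]{Ito} for all $l$; see also \cite{Roz,Kos}. Chisholm and McCammond \cite{CM} interpret a specialization of the LKB matrices as rescalings of edges of Euclidean simplices, which is close in spirit to Section~\ref{sec-lkb}. Deducing generic irreducibility from a degeneration and a Lie algebra is a familiar method, used for braid groups in \cite{Marin} and \cite{LTV}. What we add is the use of \eqref{eq-intro} in place of the $R$-matrix, and the resulting proofs.

\section{From the $R$-Matrix to an Action on Polynomials}\label{sec-R}

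This section recalls the definitions of \cite{JK} and extracts the two properties of the $R$-matrix that we need. With $[m]=(q^m-q^{-m})/(q-q^{-1})$, the corresponding binomial coefficients, and $v_{-1}=0$, the integral form of $\uqsl$ acts on $\V$ by
\begin{gather*}
Kv_j=sq^{-2j}v_j,\qquad Ev_j=v_{j-1},\\
F^{(m)}v_j=\begin{bmatrix}m+j\\ j\end{bmatrix}
\prod_{k=0}^{m-1}\bigl(sq^{-k-j}-s^{-1}q^{k+j}\bigr)\,v_{j+m}.
\end{gather*}
Among its defining relations are
\begin{equation}\label{eq-rel}
KF^{(m)}=q^{-2m}F^{(m)}K,\qquad
[E,F^{(m+1)}]=F^{(m)}(q^{-m}K-q^mK^{-1}).
\end{equation}
On $\V^{\otimes n}$ the generator $E$ acts as $\sum_{k=1}^n1^{\otimes(k-1)}\otimes E\otimes K^{\otimes(n-k)}$. The operator $\sigma_i$ is $\Rm=T\,\mathcal C\,\mathcal P$ applied to the factors $i$ and $i+1$, where $T$ is the flip and
\[
\mathcal C(v_a\otimes v_b)=s^{-a-b}q^{2ab}\,v_a\otimes v_b,\qquad
\mathcal P=\sum_{m\geq0}q^{m(m-1)/2}E^m\otimes F^{(m)} .
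\]
The sum is finite on each vector, and $\sigma_i$ preserves $\V_{n,l}$. The first property is the usual intertwining relation, whose verification we include.

\begin{lemma}\label{lm-comm}
Each $\sigma_i$ commutes with $E$, and hence preserves $\W_{n,l}$.
\end{lemma}

\begin{proof}
By \eqref{eq-rel} we have $[1\otimes E,\mathcal P]=\mathcal P(E\otimes K)-(E\otimes K^{-1})\mathcal P$. Evaluation on $v_a\otimes v_b$ gives $\mathcal C(E\otimes K^{-1})=(E\otimes1)\mathcal C$ and $\mathcal C(1\otimes E)=(K\otimes E)\mathcal C$. Therefore
\[
\mathcal C\mathcal P\,(E\otimes K+1\otimes E)=(E\otimes 1+K\otimes E)\,\mathcal C\mathcal P .
\]
Applying $T$ shows that $\Rm$ commutes with $E\otimes K+1\otimes E$. It also commutes with $K\otimes K$, and the claim follows.
\end{proof}

We now identify $\V^{\otimes n}$, as an $\LL$-module, with $\LL[x_1,\dots,x_n]$ by setting
\[
x^\alpha=s^{\alpha_1+2\alpha_2+\dots+n\alpha_n}\,v_\alpha .
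\]
Then $\V_{n,l}$ consists of the homogeneous polynomials of degree $l$, and
\begin{equation}\label{eq-E}
Ex^\alpha=s^n\sum_{k:\ \alpha_k>0}(-\bt)^{\alpha_{k+1}+\dots+\alpha_n}\,x^{\alpha-\epsilon_k},
\end{equation}
where $\epsilon_k$ is the $k$-th unit vector. Since $\sigma_i$ preserves $\alpha_i+\alpha_{i+1}$, it acts on the variables $x_i,x_{i+1}$ by a degree-preserving operator $\Rm'$ that does not depend on $i$, and it is linear over the other variables.

For a fixed $i$, let $f[a,b]$ denote the result of substituting $x_i=a$ and $x_{i+1}=b$ in $f$. The second property is the rule \eqref{eq-intro}.

\begin{lemma}\label{lm-rule}
For every polynomial $f$ we have $(\sigma_if)[0,\bq z]=f[z,0]$.
\end{lemma}

\begin{proof}
The $m$-th term of $\Rm(v_a\otimes v_b)$ is a multiple of $v_{b+m}\otimes v_{a-m}$. Its first factor is $v_0$ only if $b=m=0$, in which case the term is $s^{-a}v_0\otimes v_a$. So, modulo multiples of $x_i$, the operator $\sigma_i$ sends $x_i^ax_{i+1}^b$ to $0$ if $b>0$, and to $s^{-2a}x_{i+1}^a=(x_{i+1}/\bq)^a$ if $b=0$.
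\end{proof}

\section{Integral Bases of the Highest Weight Spaces}\label{sec-free}

Here we show that Lemma~\ref{lm-rule} determines the action on $\W_{n,l}$, and we prove Theorem~\ref{thm-free}.

\begin{lemma}\label{lm-chart}
Let $B\subset\V_{n,l}$ be either the submodule of multiples of a fixed variable $x_k$, or $\B_{n,l}$. Then $\V_{n,l}=\W_{n,l}\oplus B$. In particular, setting $x_k=0$ maps $\W_{n,l}$ isomorphically onto the homogeneous polynomials of degree $l$ in the other variables.
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. For $l\geq1$ it suffices to show that $E:B\to\V_{n,l-1}$ is bijective. As $\B_{n,1}$ consists of the multiples of $x_n$, we may assume $l\geq2$ in the second case.

For an exponent $\beta$ of degree $l-1$, let $\kappa$ be $k$ in the first case, and the position of the first nonzero entry of $\beta$ in the second. Put $h(\beta)=\beta_\kappa$ and $\beta^+=\beta+\epsilon_\kappa$. The monomials $x^{\beta^+}$ form a basis of $B$. By \eqref{eq-E}, $Ex^{\beta^+}$ is a unit times $x^\beta$ plus a combination of monomials $x^\gamma$ with $h(\gamma)=h(\beta)+1$. So the matrix of $E|_B$ is triangular with units on the diagonal.
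\end{proof}

\begin{propos}\label{pr-key}
The operator $\sigma_i$ is invertible on $\W_{n,l}$. For $f\in\W_{n,l}$, the vector $\sigma_i^{-1}f$ is the unique $g\in\W_{n,l}$ such that
\begin{equation}\label{eq-key}
g[z,0]=f[0,\bq z].
\end{equation}
\end{propos}

\begin{proof}
By Lemma~\ref{lm-chart}, the maps $g\mapsto g[z,0]$ and $f\mapsto f[0,\bq z]$ are isomorphisms from $\W_{n,l}$ onto the same module. By Lemmas~\ref{lm-comm} and~\ref{lm-rule}, $\sigma_i$ is the first followed by the inverse of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
By Lemma~\ref{lm-chart}, both $\W_{n,l}$ and $\A_{n,l}$ are complements of $\B_{n,l}$. This gives the basis $\mathcal W_{n,l}$; explicitly, $w_\alpha=v_\alpha-(E|_{\B_{n,l}})^{-1}Ev_\alpha$. By the same lemma the rank is the number of monomials of degree $l$ in $n-1$ variables, namely $\binom{n+l-2}{l}$.

The $\sigma_i$ are invertible by Proposition~\ref{pr-key}, and distant ones clearly commute. Now let $f\in\W_{n,l}$, and display only the arguments in positions $i,i+1,i+2$. Lemma~\ref{lm-rule}, used twice, gives
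\[
(\sigma_i\sigma_{i+1}f)(0,\bq a,\bq b)=(\sigma_{i+1}f)(a,0,\bq b)=f(a,b,0).
\]
It follows that both $\sigma_i\sigma_{i+1}(\sigma_if)$ and $\sigma_{i+1}(\sigma_i\sigma_{i+1}f)$, evaluated at $(0,\bq a,\bq b)$, equal $\Rm'$ applied to $f(a,b,0)$ in the variables $a,b$. The two vectors thus agree on $x_i=0$, and so they are equal by Lemma~\ref{lm-chart}.
\end{proof}

\section{Identification with the LKB Representation}\label{sec-lkb}

We take the definition of $\HH_{n,2}$ from Section~4.2 of the arXiv version of \cite{Big03}. It is the free module on the $F_{j,k}$ with $1\leq j<k\leq n$. The generator $\sigma_i$ fixes $F_{j,k}$ if $\{j,k\}\cap\{i,i+1\}=\emptyset$, and for $j<i$ and $k>i+1$ it acts by
\begin{equation}\label{eq-LKB}
\begin{aligned}
F_{i,k}&\mapsto F_{i+1,k},\\
F_{j,i}&\mapsto F_{j,i+1},\\
F_{i,i+1}&\mapsto-\bt\bq^2F_{i,i+1},\\
F_{i+1,k}&\mapsto\bq F_{i,k}+(1-\bq)F_{i+1,k}+(\bq^2-\bq)F_{i,i+1},\\
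F_{j,i+1}&\mapsto\bq F_{j,i}+(1-\bq)F_{j,i+1}-\bt(\bq^2-\bq)F_{i,i+1}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put
\[
\varphi(a,b)=ab-a^2+\bt b^2,\qquad f_{j,k}=\varphi(x_j,x_k)\quad(j<k).
\]
By \eqref{eq-E}, $Ef_{j,k}=s^n\bigl((x_j-\bt x_k)-x_j+\bt x_k\bigr)=0$. Also $f_{j,k}\equiv x_jx_k$ modulo $\B_{n,2}$. Hence $f_{j,k}=s^{j+k}w_{j,k}$, and these vectors form a basis of $\W_{n,2}$.

We must show that $\sigma_i^{-1}$ acts on the $f_{j,k}$ as $\sigma_i$ acts on the $F_{j,k}$. It clearly fixes those $f_{j,k}$ that involve neither $x_i$ nor $x_{i+1}$. For the others, Proposition~\ref{pr-key} tells us to replace $F$ by $f$ in \eqref{eq-LKB}, and to compare the left sides at $(x_i,x_{i+1})=(0,\bq z)$ with the right sides at $(z,0)$. In the first line both sides become $\varphi(0,x_k)$, and in the second both become $\varphi(x_j,0)$. Since $-\bt\,\varphi(z,0)=\varphi(0,z)$, the last three lines become
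\begin{align*}
\varphi(0,\bq z)&=\bq^2\varphi(0,z),\\
\varphi(\bq z,x_k)&=\bq\,\varphi(z,x_k)+(1-\bq)\,\varphi(0,x_k)+(\bq^2-\bq)\,\varphi(z,0),\\
\varphi(x_j,\bq z)&=\bq\,\varphi(x_j,z)+(1-\bq)\,\varphi(x_j,0)+(\bq^2-\bq)\,\varphi(0,z).
\end{align*}
The first of these is homogeneity. The second holds for every binary quadratic form, as one sees from $a^2$, $ab$ and $b^2$. The third is the second for the form $\varphi(b,a)$.
\end{proof}

The identity used here is the algebraic form of Stewart's theorem on the length of a cevian in a triangle. The parameter $\bt$ enters only as the ratio $-\varphi(0,z)/\varphi(z,0)$.

\section{Irreducibility over the Fraction Field}\label{sec-irr}

We shall prove irreducibility at a single point of the parameter space and then pass to the generic point. Let $M=\W_{n,l}\otimes_\LL\C$ be the specialization at $q=1$, $s=2$, so that $\bt=-1$ and $\bq=4$.

Use the new monomial basis $X^\alpha=\alpha_1!\cdots\alpha_n!\,x^\alpha$ to identify $\V^{\otimes n}\otimes_\LL\C$ with $\C[X_1,\dots,X_n]$. Then \eqref{eq-E} becomes $E=s^n\sum_k\partial/\partial X_k$. The kernel of this operator in degree $l$ is the symmetric power $S^lY$, where
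\[
Y=\Bigl\{\sum c_kX_k:\ \sum c_k=0\Bigr\}\quad\text{has the basis}\quad y_i=X_i-X_{i+1}\quad(1\leq i<n).
\]
As $\W_{n,l}$ is a direct summand of $\V_{n,l}$ of rank $\dim S^lY$, we have $M=S^lY$.

The factor $\alpha_1!\cdots\alpha_n!$ is symmetric in $\alpha$, so \eqref{eq-key} holds in the variables $X_k$ as well. It still characterizes $\sigma_i^{-1}f$, because an element of $S^lY$ is determined by its restriction to $X_{i+1}=0$. The substitution
\[
X_i\mapsto X_{i+1},\qquad X_{i+1}\mapsto\bq X_i+(1-\bq)X_{i+1}
\]
preserves $Y$ and satisfies \eqref{eq-key}. It therefore gives the action of $\sigma_i^{-1}$ on $M$. On $Y$ this substitution is the reduced Burau operator $1-(1+\bq)P_i$, where
\[
P_i(y)=\xi_i(y)\,y_i,\qquad \xi_i\Bigl(\sum c_kX_k\Bigr)=\frac{c_i-\bq c_{i+1}}{1+\bq}.
\]
Note that $\xi_i(y_i)=1$, so $P_i$ is a projection of rank one, and that $\xi_i(y_{i\pm1})\neq0$. Moreover, the $\xi_i$ form a basis of $Y^*$, since the equations $c_i=4c_{i+1}$ and $\sum c_k=0$ force all $c_k$ to vanish.

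\begin{propos}\label{pr-sym}
The complex representation $M=S^lY$ of $B_n$ is irreducible.
\end{propos}

\begin{proof}
For $A\in\End(Y)$ let $D_A$ be the derivation of the symmetric algebra of $Y$ that extends $A$. Let $U\subset M$ be a nonzero invariant subspace. Since $[D_A,D_{A'}]=D_{[A,A']}$, the set
\[
\mathfrak g=\{A\in\End(Y):\ D_AU\subset U\}
\]
is a Lie algebra. We show that it is all of $\End(Y)$.

The space $M$ is the direct sum of the subspaces $y_i^m\,S^{l-m}(\ker\xi_i)$ for $0\leq m\leq l$. On the $m$-th of these, $D_{P_i}$ acts by $m$ and $\sigma_i^{-1}$ acts by $(-4)^m$. The latter numbers are distinct, so $D_{P_i}$ acts on $M$ as a polynomial in $\sigma_i^{-1}$. Thus $P_i\in\mathfrak g$.

Every projection $P$ of rank one satisfies $PAP=\operatorname{tr}(PA)P$, and hence
\[
PA=\tfrac12\bigl([P,[P,A]]+[P,A]\bigr)+\operatorname{tr}(PA)\,P .
\]
So $\mathfrak g$ is closed under left multiplication by each $P_i$. It therefore contains the product $P_aP_{a\pm1}\cdots P_b$ over the consecutive indices from $a$ to $b$, which is a nonzero multiple of $y\mapsto\xi_b(y)y_a$. These operators span $\End(Y)$.

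Consequently $U$ is stable under all the operators $y_a\,\partial/\partial y_b$. Those with $a=b$ show that $U$ is spanned by monomials in the $y_a$. The others lead from any monomial of degree $l$ to a nonzero multiple of any other. Hence $U=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-irr}]
Let $N$ be the rank of $\W_{n,l}$. By Burnside's theorem, a group that acts irreducibly on $\C^N$ spans the algebra of all $N\times N$ matrices. So Proposition~\ref{pr-sym} provides $N^2$ braids whose matrices under $\rho_{n,l}$ are linearly independent at $(q,s)=(1,2)$. The determinant $\delta\in\LL$ of the $N^2\times N^2$ array of their entries does not vanish at that point, so $\delta\neq0$. These matrices therefore span all $N\times N$ matrices over $\Q(q,s)$, and there is no nonzero proper invariant subspace.
\end{proof}

The proof shows that $\W_{n,l}$ is absolutely irreducible, and that it stays so under every specialization to a field in which $\delta\neq0$. It also applies when each $\sigma_i^{-1}$ is replaced by a positive power, since the relevant eigenvalues remain distinct. Thus Theorem~\ref{thm-irr} holds for every subgroup of finite index in $B_n$. For the pure braid group this was proved in \cite{LTV}.

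\end{document}
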